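\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Carleson's problem in higher rank]{Carleson's problem for radial data on symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For radial (that is, $K$-biinvariant) data $f\in H^\alpha(X)$ on a Riemannian symmetric space $X$ of dimension $n$ and rank $r\ge2$, we study the almost everywhere convergence of the Schr\"odinger evolution $S_tf$ to $f$. We prove that the critical Sobolev exponent is
\begin{equation*}
\frac{r}{2(r+1)}\quad\text{for noncompact type},\qquad \frac{r}{r+2}\quad\text{for compact type}.
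\end{equation*}
On irreducible spaces of compact type we also show that the estimate
\begin{equation*}
\Big\|\sup_{0<t<1}|S_tf|\Big\|_{L^q(X)}\le C\,\|f\|_{H^\alpha(X)}
\end{equation*}
holds for radial $f$ when $\alpha>\max\{r/(r+2),\,n/2-n/q\}$, and fails when $\alpha$ is smaller than this maximum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Carleson's problem for the Schr\"odinger equation
\begin{equation}\label{sch}
\begin{cases}
i\frac{\partial u}{\partial t}=\Delta u,\\
u(\cdot,0)=f,
\end{cases}
\end{equation}
on $\R^n$ asks for which $\alpha$ the condition $f\in H^\alpha(\R^n)$ guarantees that
\begin{equation}\label{conv}
\lim_{t\to0+}u(x,t)=f(x)\quad\text{for almost every }x.
\end{equation}
On the line the answer is $\alpha\ge1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. For $n\ge2$, Bourgain \cite{Bo} proved that $\alpha\ge n/(2n+2)$ is necessary, and Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} proved that the strict inequality suffices. Convergence at the endpoint is the main result of the recent preprints \cite{OA1,OA2}. On the standard torus $\mathbb T^n$ the condition $\alpha>n/(n+2)$ is sufficient (see \cite{MV,CLS}). Cen--Gao--Zhang \cite{CGZ} and Gottlieb Fenves--Tan \cite{GT} have recently shown that this exponent is sharp for $n\ge2$.

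Radial data need less regularity. On $\R^n$ their critical exponent is $1/4$ in every dimension \cite{Pr}, and Sj\"olin \cite{Sj} found all the local $L^q$ estimates for the associated maximal function. Dewan \cite{De1} and Dewan--Ray \cite{DR} obtained the same conclusions on Damek--Ricci spaces and real hyperbolic spaces, hence on all symmetric spaces of noncompact type and rank one. For compact type and rank one, Chen--Duong--Lee--Yan \cite{CDLY} and Dewan--Pusti \cite{DP} proved convergence for radial data when $\alpha>1/3$.

In higher rank the problem has remained open. It was posed for $K$-biinvariant data on spaces of noncompact type by Dewan \cite{De2}, and Carleson's problem on spaces of compact type was raised by Dewan--Pusti \cite{DP}. To our knowledge, the available sufficient conditions make no use of radiality. For compact type there is only Cowling's general condition $\alpha>1$ (see \cite{Co,DP}). For noncompact type, the smoothing estimates of Kaizuka \cite{Ka} lead in the usual way to $\alpha>1/2$. In this article we determine the critical exponent for radial data, for both types and every rank $r\ge2$.

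To state the results we fix some notation; details are in Section 2. Let $X$ be either a symmetric space $G/K$ of noncompact type, or a simply connected symmetric space $U/K$ of compact type, with the metric given by a multiple of the Killing form. Its dimension is $n$ and its rank is $r$. A function on $X$ is called \emph{radial} if it is invariant under $K$. On a compact Lie group these are the class functions. The solution of (\ref{sch}) on $X$ and its maximal function are
\begin{equation*}
S_tf=e^{-it\Delta}f,\qquad S^*f=\sup_{0<t<1}|S_tf|.
\end{equation*}
We say that \emph{convergence holds in $H^\alpha$} if, for every radial $f\in H^\alpha(X)$, the functions $S_tf$ have representatives such that $t\mapsto S_tf(x)$ is continuous on $[0,1]$ for almost every $x$. This implies (\ref{conv}). We say that \emph{convergence fails in $H^\alpha$} if there are a radial $f\in H^\alpha(X)$ and times $t_j\to0+$ such that $\sup_j|S_{t_j}f|=\infty$ on a set of positive measure.

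\begin{theorem}\label{thm_noncompact}
Let $X$ be of noncompact type and rank $r\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha<r/(2r+2)$, then convergence fails in $H^\alpha$.
\item[(ii)] If $\alpha>r/(2r+2)$, then convergence holds in $H^\alpha$.
\item[(iii)] Convergence holds in $H^\alpha$ whenever (\ref{conv}) is true for all data in $H^\alpha(\R^r)$. By \cite{OA1,OA2}, this includes $\alpha=r/(2r+2)$.
\end{enumerate}
\end{theorem}

For compact type the exponent is larger. Here we also consider the estimate
\begin{equation}\label{max}
\|S^*f\|_{L^q(X)}\le C\,\|f\|_{H^\alpha(X)},\qquad f\in C^\infty(X)\text{ radial}.
\end{equation}

\begin{theorem}\label{thm_compact}
Let $X$ be of compact type and rank $r\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha<r/(r+2)$, then convergence fails in $H^\alpha$.
\item[(ii)] If $\alpha>r/(r+2)$, then convergence holds in $H^\alpha$, and (\ref{max}) is true for $q=2$.
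\end{enumerate}
\end{theorem}

On irreducible spaces we can decide (\ref{max}) for all pairs $(q,\alpha)$ off one curve.

\begin{theorem}\label{thm_Lq}
Let $X$ be irreducible, of compact type and rank $r\ge2$. For $q\in[1,\infty]$ put
\begin{equation*}
\alpha(q)=\max\left\{\frac r{r+2},\ n\Big(\frac12-\frac1q\Big)\right\}.
\end{equation*}
Then (\ref{max}) is true if $\alpha>\alpha(q)$ and false if $\alpha<\alpha(q)$.
\end{theorem}

The critical exponents are thus those of a maximal flat, $\R^r$ or an $r$-dimensional torus, and our proofs compare $X$ with this flat. In rank one such a comparison is made in \cite{DR}, where the ${\bf c}$-function is absorbed into the Fourier transform of a Euclidean datum, and in \cite{CDLY,DP}. These papers transfer the leading term of an expansion of the spherical function and estimate the remainder directly. In higher rank the remainder need not be small, because a large spectral parameter can stay close to a wall of the Weyl chamber. We therefore transfer every term of an expansion which separates the spatial variable from the spectral one, and which converges uniformly in the latter.

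For noncompact type, Gangolli's form \cite{Ga} of the Harish-Chandra series is such an expansion, and the positive results follow quickly. For compact type we have to construct one. We do so on dyadic boxes adapted to the singular set, using the first order system given by the Cherednik operators. To sum over the boxes we need a pointwise bound which is uniform up to the walls in both variables, and we derive it from a product formula.

For the negative results, the known flat counter-examples cannot simply be quoted. The frequencies must lie in a narrow cone, so that the terms indexed by the Weyl group can be separated. For compact type they must also lie in a translate of the weight lattice, which in general is not the standard lattice of \cite{CGZ,GT}. We give a construction, based on Kneser's neighbouring lattices \cite{Kn}, which applies to every rational lattice.

Some remarks on the scope of the results are in order.
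\begin{enumerate}
\item The necessary conditions apply in particular to general data. Since $r/(r+2)\ge1/2$, the Euclidean convergence theorem is false on every space of compact type and rank at least two. On $SU(m)$, $m\ge3$, one needs $\alpha\ge(m-1)/(m+1)$. Hence no constant smaller than Cowling's exponent $1$ works for all compact simple Lie groups.
\item The preprints \cite{OA1,OA2} are used only in the last sentence of Theorem \ref{thm_noncompact}. Every other result that we use is published.
\item We do not decide the cases $\alpha=r/(r+2)$ in Theorem \ref{thm_compact} and $\alpha=\alpha(q)$ in Theorem \ref{thm_Lq}, and we obtain no sufficient condition for non-radial data.
\end{enumerate}

Section 2 collects the facts that we need about flat spaces and spherical functions. Section 3 contains two lemmata for compact type. The positive parts of the three theorems are proved in Section 4 and the negative parts in Section 5.

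The letters $c$ and $C$ stand for positive constants which may vary from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

\section{Preliminaries}

\subsection{Analysis on $\R^r$ and on tori:}
We use two general principles (see \cite[Chapter VI]{GR}). Let $T_j$ be linear operators, continuous in measure, from a Hilbert space to the measurable functions on a finite measure space. Suppose that $T^*f=\sup_j|T_jf|$ is finite almost everywhere for every $f$. Banach's principle says that $T^*f\to0$ in measure as $\|f\|\to0$. Nikishin's theorem says that $T^*$ is then bounded into $L^{2,\infty}(E)$ for some set $E$ of positive measure.

For a function $g$ on $\R^r$ with compactly supported Fourier transform, let
\begin{equation*}
\tilde S^*g(H)=\sup_{0<t<1}\Big|\int_{\R^r}\widehat g(\lambda)\,e^{i(\ip\lambda H+t|\lambda|^2)}\,d\lambda\Big|.
\end{equation*}
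If $r\ge2$ and $\alpha>r/(2r+2)$, then by \cite{DGL,DZ} we have, for every ball $B$,
\begin{equation}\label{euclid}
\|\tilde S^*g\|_{L^1(B)}\le C_B\,\|g\|_{H^\alpha(\R^r)}.
\end{equation}
The estimate (\ref{euclid}) is also true whenever (\ref{conv}) holds for all data in $H^\alpha(\R^r)$. Indeed, suppose that $\tilde S^*$ is unbounded from $H^\alpha$ to $L^{2,\infty}(B)$. As the flow is unitary on $H^\alpha$, the supremum over $0<t<1/j$ is then unbounded for each $j$. Hence so is the supremum over a suitable sequence of times tending to $0$. But this last supremum is finite almost everywhere for each datum. It is therefore bounded into $L^{2,\infty}(E)$ for some $E$ of positive measure, and by averaging over translates of $E$, into $L^{2,\infty}(B)$. This is a contradiction.

Next let $\Lambda\subset\R^r$ be a lattice on which the inner product takes integer values, and let $q_0=2(r+2)/r$. For $\alpha>r/(r+2)$, every bounded set $B$ and all finite sums,
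\begin{equation}\label{torus}
\Big\|\sup_{t}\Big|\sum_{\lambda\in\Lambda}b_\lambda e^{i(\ip\lambda H+t|\lambda|^2)}\Big|\Big\|_{L^{q_0}(B)}\le C_B\Big(\sum_\lambda(1+|\lambda|)^{2\alpha}|b_\lambda|^2\Big)^{1/2}.
\end{equation}
To see this as in \cite{MV,CLS}, consider the sum over $|\lambda|\le N$. It is periodic in $(H,t)$, and by Bourgain--Demeter \cite[Theorem 2.2]{BD} its $L^{q_0}$ norm over a period is at most $C_\varepsilon N^\varepsilon\|b\|_2$. Bernstein's inequality in $t$ costs a factor $N^{2/q_0}=N^{r/(r+2)}$, and dyadic summation gives (\ref{torus}).

We also need the transference theorem of the geometry of numbers \cite{Ba}: if a lattice $\Lambda\subset\R^r$ has no nonzero vector of length at most $M$, then its dual lattice satisfies
\begin{equation}\label{transference}
\operatorname{dist}(Y,\Lambda^*)\le \frac r{2M}\qquad\text{for all }Y\in\R^r.
\end{equation}

\subsection{Spherical Fourier analysis on $X$:}
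General references are \cite[Chapters IV and V]{He} and \cite[Part I]{HS}. Let $\fa\cong\R^r$ be a maximal abelian subspace of the tangent space at the origin, identified with its dual. Let $\Sigma$ be the system of restricted roots, with multiplicities $m_\sigma$, Weyl group $W$ and open positive chamber $\fa^+$. We put
\begin{equation*}
R=2\Sigma,\qquad k_{2\sigma}=\frac{m_\sigma}2,\qquad \rho=\frac12\sum_{\beta\in R^+}k_\beta\beta,
\end{equation*}
so that $\sum_{\beta\in R^+}2k_\beta=n-r$. The system $R$ need not be reduced. We write $\beta^\vee=2\beta/|\beta|^2$ for the coroot, $s_\beta$ for the reflection, and $Q^+$ for the set of sums of positive roots, including $0$. Radial functions are regarded as $W$-invariant functions of $H\in\fa$.

\medskip\noindent\textbf{Noncompact type.} On radial functions the Riemannian measure is a multiple of $\delta(H)\,dH$ on $\fa^+$, where
\begin{equation*}
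\delta(H)=\prod_{\beta\in R^+}\big(2\sinh\tfrac12\ip\beta H\big)^{2k_\beta}.
\end{equation*}
Let $\widehat X=\fa^+$, with Lebesgue measure $d\lambda$. For $\lambda\in\widehat X$ put $\Phi_\lambda={\bf c}(\lambda)^{-1}\varphi_\lambda$, where $\varphi_\lambda$ is the spherical function and ${\bf c}$ is Harish-Chandra's function. One has $|{\bf c}(w\lambda)|=|{\bf c}(\lambda)|$ and, for $H\in\fa^+$,
\begin{equation}\label{HC}
\Phi_\lambda(H)=\delta(H)^{-1/2}\sum_{w\in W}\frac{{\bf c}(w\lambda)}{{\bf c}(\lambda)}\,e^{i\ip{w\lambda}H}\sum_{\kappa\in Q^+}\Gamma_\kappa(w\lambda)\,e^{-\ip\kappa H}
\end{equation}
(see \cite{Ga} and \cite[Chapter IV, \S5]{He}). Here $\Gamma_0=1$ and
\begin{equation}\label{recursion}
\big(|\kappa|^2-2i\ip\kappa\lambda\big)\Gamma_\kappa(\lambda)=\sum_{\substack{\kappa'\in Q^+\setminus\{0\}\\ \kappa-\kappa'\in Q^+}}v_{\kappa'}\Gamma_{\kappa-\kappa'}(\lambda),
\end{equation}
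where $\sum_{\kappa\ne0}v_\kappa e^{-\ip\kappa H}$ is the absolutely convergent expansion of $\delta^{-1/2}\Delta_\fa(\delta^{1/2})-|\rho|^2$ on $\fa^+$.

Fix $H_1\in\fa^+$. For all but finitely many $\kappa$ we have $\sum_{\kappa'}|v_{\kappa'}|e^{-\ip{\kappa'}{H_1}}\le|\kappa|^2$. Induction in (\ref{recursion}) therefore gives $|\Gamma_\kappa(\lambda)|\le Ce^{\ip\kappa{H_1}}$ for all $\kappa$ and all $\lambda\in\fa$. Given a compact set $\Omega\subset\fa^+$, we choose $H_1$ with $\Omega-H_1\subset\fa^+$ and obtain
\begin{equation}\label{gangolli}
\sum_{\kappa\in Q^+}\ \sup_{\lambda\in\fa}|\Gamma_\kappa(\lambda)|\ \sup_{H\in\Omega}e^{-\ip\kappa H}<\infty.
\end{equation}

\medskip\noindent\textbf{Compact type.} Let $P=\{\nu:\ip\nu{\beta^\vee}\in\Z\text{ for all }\beta\in R\}$ be the weight lattice. The set $P^+$ of dominant weights consists of the sums $\mu=\sum\mu_i\varpi_i$ of fundamental weights with integers $\mu_i\ge0$. Note that $\rho\in\frac14P$. The Killing form is rational on $P$, so we may scale the metric in such a way that
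\begin{equation}\label{integral}
\ip\nu{\nu'}\in\Z\qquad\text{for all }\nu,\nu'\in\tfrac14P.
\end{equation}
This only rescales time, which does not affect our statements because $S_t$ preserves radiality and Sobolev norms.

Write $e^\nu(H)=e^{i\ip\nu H}$. Radial functions are the $W$-invariant functions on the torus $T=\fa/2\pi P^*$, and the Riemannian measure is a multiple of $\delta(H)\,dH$, where now
\begin{equation*}
\delta=\prod_{\beta\in R^+}|1-e^\beta|^{2k_\beta}.
\end{equation*}
The spherical functions $\varphi_\mu$, $\mu\in P^+$, form an orthogonal basis of the $W$-invariant trigonometric polynomials, and $\varphi_\mu$ is a combination of the $e^\nu$ with $\nu\in\mu-Q^+$. Let $W$ act on functions by $(wF)(H)=F(w^{-1}H)$. The Cherednik operators of the positive system $-R^+$ are
\begin{equation}\label{cherednik}
D_\xi=-i\partial_\xi-\sum_{\beta\in R^+}k_\beta\ip\beta\xi\Big((1-e^\beta)^{-1}(1-s_\beta)-\frac12\Big),\qquad\xi\in\fa.
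\end{equation}
They commute. For a $W$-invariant polynomial $p$, the operator $p(D)$ commutes with $W$, and $p(D)\varphi_\mu=p(\mu+\rho)\varphi_\mu$ (see \cite[Section 2]{Op} and \cite[Part I, Chapter 5]{HS}). Invariant polynomials separate the points of $\rho+P^+$. Consequently, for a trigonometric polynomial $E$,
\begin{equation}\label{symmetrize}
D_\xi E=\ip{\mu+\rho}\xi E\ \text{ for all }\xi\quad\Longrightarrow\quad\sum_{w\in W}wE\in\C\varphi_\mu.
\end{equation}
Let $\widehat X=\rho+P^+$, with counting measure $d\lambda$. For $\lambda=\mu+\rho$ we denote by $\Phi_\lambda$ a multiple of $\varphi_\mu$ with $\|\Phi_\lambda\|_{L^2(X)}\asymp1$. It is specified in (\ref{Phi}) below.

\medskip
For both types, the Plancherel theorem represents every radial $f\in H^\alpha(X)$ as
\begin{equation}\label{plancherel}
f=\int_{\widehat X}a(\lambda)\Phi_\lambda\,d\lambda,\qquad \|f\|_{H^\alpha(X)}^2\asymp\int_{\widehat X}(1+|\lambda|)^{2\alpha}|a(\lambda)|^2\,d\lambda.
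\end{equation}
With the sign $+$ for noncompact type and $-$ for compact type,
\begin{equation}\label{solution}
S_tf=e^{\pm it|\rho|^2}\int_{\widehat X}a(\lambda)\,e^{it|\lambda|^2}\Phi_\lambda\,d\lambda.
\end{equation}

\section{Two lemmata for compact type}
In this section $X$ is of compact type. The first lemma controls the size of the eigenfunctions of (\ref{cherednik}). The product formula in its proof is a form of the construction by intertwiners due to Cherednik \cite{Ch} and Sahi \cite{Sa}, and we derive the version that we need. The substitution which removes the oscillating terms is that of Harris--Lutz \cite{HL}. For asymptotics of $\varphi_\mu$ with $\mu$ in a regular cone, see Clerc \cite{Cl} and Marshall \cite{Ma}.

\begin{lemma}\label{lemma_size}
There are trigonometric polynomials $F_\mu$, $\mu\in P^+$, with the following properties.
\begin{enumerate}
\item[(a)] $F_\mu$ has non-negative coefficients and constant term at least $1$, and $E_\mu=e^\mu F_\mu$ satisfies $D_\xi E_\mu=\ip{\mu+\rho}\xi E_\mu$ for all $\xi\in\fa$.
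\item[(b)] $\delta(H)^{1/2}|F_\mu(H)|\le C$ for all $\mu$ and $H$.
\item[(c)] As $\min_i\mu_i\to\infty$, $F_\mu$ converges uniformly on compact subsets of $\{\delta>0\}$ to a function $F_\infty$ which is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hyperplanes $\ip y{\beta^\vee}=\ell$, with $\beta\in R$ and $\ell\in\Z$, cut $\fa$ into alcoves. Put $\sigma_{\beta,\ell}=e^{-\ell\beta}s_\beta$; this operator is an involution. For $y$ in an alcove, define
\begin{equation*}
D^y_\xi=-i\partial_\xi-\sum_{\beta\in R^+}k_\beta\ip\beta\xi\Big((1-e^\beta)^{-1}\big(1-\sigma_{\beta,\lfloor\ip y{\beta^\vee}\rfloor}\big)-\frac12\Big).
\end{equation*}
This depends on $y$ only through its alcove. Replacing $\beta$ by $-\beta$ changes the integer part $\ell$ into $-\ell-1$, and
\begin{equation*}
(1-e^{-\beta})^{-1}(1-\sigma_{-\beta,-\ell-1})=1-(1-e^\beta)^{-1}(1-\sigma_{\beta,\ell}).
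\end{equation*}
So each summand is even in $\beta$. Also $e^{-\nu}\sigma_{\beta,\ell}e^\nu=\sigma_{\beta,\ell+\ip\nu{\beta^\vee}}$. Hence, for $w\in W$ and $\nu\in P$,
\begin{equation}\label{covariance}
wD^y_\xi w^{-1}=D^{wy}_{w\xi},\qquad e^{-\nu}D^y_\xi e^\nu=D_\xi^{y+\nu}+\ip\nu\xi.
\end{equation}

Let $y$ and $y'$ lie in adjacent alcoves, with $\ip y{\beta^\vee}<\ell<\ip{y'}{\beta^\vee}$ for some $\beta\in R^+$ and $\ell\ge1$. Write $\sigma=\sigma_{\beta,\ell}$, and assume first that no other positive root defines the same hyperplane. The definition of $D^y_\xi$ and (\ref{covariance}) give, respectively,
\begin{equation*}
D^{y'}_\xi=D^y_\xi+k_\beta\ip\beta\xi\sigma,\qquad D^{y'}_\xi\sigma=\sigma\big(D^y_{s_\beta\xi}-\ell\ip\beta\xi\big).
\end{equation*}
Suppose that $D^y_\xi F=\ip\rho\xi F$ for all $\xi$. Then
\begin{align*}
(D^{y'}_\xi-\ip\rho\xi)F&=k_\beta\ip\beta\xi\sigma F,\\
(D^{y'}_\xi-\ip\rho\xi)\sigma F&=-(\ell+\ip\rho{\beta^\vee})\ip\beta\xi\sigma F.
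\end{align*}
It follows that $D_\xi^{y'}F'=\ip\rho\xi F'$ for all $\xi$, where
\begin{equation}\label{step}
F'=(1+c_{\beta,\ell}\,\sigma_{\beta,\ell})F,\qquad c_{\beta,\ell}=\frac{k_\beta}{\ell+\ip\rho{\beta^\vee}}>0.
\end{equation}
If the hyperplane is defined by both $(\beta,\ell)$ and $(2\beta,\ell/2)$, the two operators $\sigma$ coincide and $k_\beta$ is replaced by $k_\beta+2k_{2\beta}$. Then (\ref{step}) holds with the coefficient $c_{\beta,\ell}+c_{2\beta,\ell/2}$.

Fix $y_0$ with $0<\ip{y_0}{\beta^\vee}<1$ for all $\beta\in R^+$, such that no segment joining two points of $y_0+P$ meets the intersection of two distinct hyperplanes. The second condition excludes only a null set. We have $D^{y_0}_\xi=D_\xi$ and $D_\xi1=\ip\rho\xi$. For $\mu\in P^+$ put
\begin{equation*}
\mu^j=\sum_i\min(j,\mu_i)\,\varpi_i,\qquad j=0,1,2,\dots,
\end{equation*}
and follow the polygonal line through the points $y_0+\mu^j$. Its $j$-th segment crosses, once each and in the increasing direction, exactly the hyperplanes $\ip y{\beta^\vee}=\ell$ with $\beta\in R^+$ and
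\begin{equation*}
\ell\in I_\beta(j):=\Z\cap\big(\ip{\mu^{j-1}}{\beta^\vee},\ip{\mu^j}{\beta^\vee}\big].
\end{equation*}
Starting from the function $1$, apply (\ref{step}) at each crossing, and call the result $F_\mu$. The assertions about its coefficients are clear. We have $D_\xi^{y_0+\mu}F_\mu=\ip\rho\xi F_\mu$, and (\ref{covariance}) gives the equation for $E_\mu$.

\medskip
(b) The numbers $\#I_\beta(j)$ are bounded, and by the choice of the path they are non-increasing in $j$. Thus every $\ell\in I_\beta(j)$ exceeds $(j-1)\#I_\beta(j)$. In particular
\begin{equation}\label{levels}
I_\beta(j)\subset[j,\infty),\qquad\sum_{\ell\in I_\beta(j)}\frac1\ell\le\frac1{j-1}\quad(j\ge2).
\end{equation}
Fix $H$ with $\delta(H)>0$. Let $x_j=(F_{\mu^j}(wH))_{w\in W}\in\C^W$, and give $\C^W$ the supremum norm. On such vectors $\sigma_{\beta,\ell}$ acts by the isometry
\begin{equation*}
(\sigma_{\beta,\ell}x)_w=e^{-i\ell\ip{w^{-1}\beta}H}x_{s_\beta w}.
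\end{equation*}
Each segment contributes boundedly many factors (\ref{step}). So $|x_1|\lesssim1$ and, uniformly in $\mu$ and $H$,
\begin{equation}\label{xj}
x_j=\Big(1+\sum_{\beta\in R^+}\sum_{\ell\in I_\beta(j)}\frac{k_\beta}\ell\sigma_{\beta,\ell}+O(j^{-2})\Big)x_{j-1}.
\end{equation}

For $\gamma\in R$ put $\varepsilon_\gamma=|1-e^\gamma(H)|\in(0,2]$. Call $\gamma$ \emph{slow} at step $j$ if $j\varepsilon_\gamma\le L$, where the constant $L\ge2$ is chosen below. Write the double sum in (\ref{xj}) as $M_j+M_j'$, where row $w$ of $M_j$ contains the terms for which $w^{-1}\beta$ is slow. Both matrices are $O(1/j)$. By (\ref{levels}) and the $W$-invariance of $k$,
\begin{equation}\label{slow}
\sum_{j\ge2}\|M_j\|\le\sum_{\gamma\in R^+}k_\gamma\sum_{2\le j\le L/\varepsilon_\gamma}\frac1{j-1}\le\log\big(\delta(H)^{-1/2}\big)+C_L.
\end{equation}

Split the range $2\le j\le\max_i\mu_i$ into at most $\#R^+ +1$ intervals on which the set of slow roots is constant, and let $[j_1,j_2]$ be one of them. We claim that
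\begin{equation}\label{interval}
|x_{j_2}|\lesssim\exp\Big(\sum_{j=j_1}^{j_2}\|M_j\|\Big)|x_{j_1-1}|.
\end{equation}
If all roots are slow, this is immediate from (\ref{xj}). Otherwise let $\varepsilon$ be the least $\varepsilon_\gamma$ among the roots which are not slow, so that $j_1\varepsilon>L$. For $j_1-1\le j\le j_2$ put $G_j=\sum_{j<h\le j_2}M_h'$. Each entry of $G_j$ consists of at most two sums $k_\gamma\sum_\ell\ell^{-1}e^{-i\ell\ip\gamma H}$, in which $\varepsilon_\gamma\ge\varepsilon$ and $\ell$ runs over consecutive integers greater than $j$. Summation by parts gives
\begin{equation*}
\|G_j\|\le\frac C{(j+1)\varepsilon}\le\frac CL,
\end{equation*}
with $C$ independent of $L$. We fix $L\ge2C$ and put $z_j=(1+G_j)x_j$, so that $|z_j|\asymp|x_j|$. Since $G_{j-1}=G_j+M_j'$, multiplying (\ref{xj}) by $1+G_j$ yields
\begin{equation}\label{zj}
z_j=\big(1+M_j+O(j^{-2}\varepsilon^{-1})\big)z_{j-1}.
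\end{equation}
As $\sum_{j\ge j_1}j^{-2}\varepsilon^{-1}\lesssim1$, the claim follows. Now (\ref{slow}) and (\ref{interval}) prove (b).

\medskip
(c) Let $H$ lie in a closed ball $\Omega\subset\{\delta>0\}$, and let $m$ be so large that no root is slow at any step $j\ge m$. If $\min_i\mu_i\ge m$, then $\mu^m=m\varpi$, where $\varpi=\sum_i\varpi_i$. For $j>m$ we can use (\ref{zj}) with $M_j=0$, $\varepsilon\gtrsim1$ and $G_j=O(1/j)$. This gives
\begin{equation*}
\max_w|F_\mu(wH)-F_{m\varpi}(wH)|\le\frac{C_\Omega}m\max_w|F_{m\varpi}(wH)|.
\end{equation*}
By (b) the right side is $O(1/m)$, which proves the convergence. The same inequality then holds for $F_\infty$. Take $m>C_\Omega$ and a point $H\in\Omega$ at which the nonzero trigonometric polynomial $F_{m\varpi}$ does not vanish. Then $F_\infty(wH)\ne0$ for some $w$.
\end{proof}

For $\lambda=\mu+\rho$ we now define
\begin{equation}\label{Phi}
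\Phi_\lambda=\sum_{w\in W}wE_\mu.
\end{equation}
By (\ref{symmetrize}) this is a multiple of $\varphi_\mu$, and (b) shows that $\|\Phi_\lambda\|_{L^2(X)}\lesssim1$. For the opposite bound, consider $\Phi_\lambda\prod_{\beta\in R^+}(1-e^{-\beta})^{k_\beta}$, with the powers defined by their binomial series. Its modulus is $\delta^{1/2}|\Phi_\lambda|$. Its Fourier coefficient at $\mu$ equals that of $\Phi_\lambda$, which is at least $1$ by (a). Hence $\|\Phi_\lambda\|_{L^2(X)}\asymp1$, as required in Section 2.

The second lemma is our substitute for (\ref{HC}). First order systems like (\ref{system}) below have been used to study the Dunkl kernel by R\"osler--de Jeu \cite{RJ}; see also Langen \cite{La} for uniform bounds on that kernel.

\begin{lemma}\label{lemma_expansion}
There are countably many parallelepipeds $B$, contained in a bounded subset of $\fa$ and covering $T$ up to a null set, and numbers $\delta_B>0$, with the following properties. The constants do not depend on $B$ or $\lambda$.
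\begin{enumerate}
\item[(a)] $\delta\asymp\delta_B$ on $B$, and $\sum_B|B|^\varepsilon<\infty$ for every $\varepsilon>0$.
\item[(b)] If $X$ is irreducible, then $\delta_B\gtrsim|B|^{(n-r)/r}$.
\item[(c)] There are affine coordinates $x=x_B(H)$ and functions $b_{B,w}$ such that, for $\lambda\in\widehat X$ and $H\in B$,
\begin{equation*}
\Phi_\lambda(H)=\sum_{w\in W}e^{i\ip{w\lambda}H}\int_{\R^r}b_{B,w}(\lambda,\zeta)\,e^{i\zeta\cdot x_B(H)}\,d\zeta,
\end{equation*}
and $|b_{B,w}(\lambda,\zeta)|\lesssim\delta_B^{-1/2}(1+|\zeta|)^{-r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $H_0\in\fa$, the set $R_0=\{\beta\in R:e^\beta(H_0)=1\}$ is a root system in its span. Complete each simple system of $R_0$ to a basis $\beta_1,\dots,\beta_r$ of $\fa$, allowing both signs for each added vector, and put $h_i=\ip{\beta_i}{H-H_0}$. The finitely many corners $\{0<h_i\le\eta\text{ for all }i\}$ so obtained cover a neighbourhood of $H_0$ up to a null set. Choose $\eta$ so small that, whenever all $|h_i|\le2\eta$, we have $|1-e^\beta(H)|\gtrsim1$ for $\beta\notin R_0$ and $|\ip\beta{H-H_0}|\le1$ for $\beta\in R_0$. By compactness, finitely many corners cover $T$ up to a null set.

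For a corner and integers $j_1,\dots,j_r\ge0$, use the coordinates $x_i=2^{j_i}h_i/\eta$, and let
\begin{equation*}
B=\{x\in[1/2,1]^r\},\qquad B^*=\{x\in(1/4,2)^r\}.
\end{equation*}
These boxes $B$ cover the corner. As $|B|\asymp2^{-\sum j_i}$, the series in (a) converges. Every $\beta\in R_0$ has the form $\pm\sum n_i\beta_i$ with $n_i\ge0$. With $j(\beta)=\min\{j_i:n_i\ne0\}$ we therefore have $|1-e^\beta|\asymp2^{-j(\beta)}$ on $B^*$. Thus, on $B^*$,
\begin{equation*}
\delta\asymp\delta_B:=\prod_{\beta\in R_0\cap R^+}2^{-2k_\beta j(\beta)}.
\end{equation*}

(b) The quadratic form $\sum_{\beta\in R^+}2k_\beta\ip\beta\xi^2/|\beta|^2$ is $W$-invariant and has trace $n-r$. By irreducibility it equals $\frac{n-r}r|\xi|^2$. Taking its trace on a subspace $V$, we get
\begin{equation*}
\sum_{\beta\in R^+\cap V}2k_\beta\le\frac{n-r}r\dim V.
\end{equation*}
Apply this to $V_m=\operatorname{span}\{\beta_i:j_i\ge m\}$ and sum over $m\ge1$. A root $\beta\in R_0$ lies in $V_m$ exactly when $j(\beta)\ge m$. Hence $\sum_{R_0\cap R^+}2k_\beta j(\beta)\le\frac{n-r}r\sum_ij_i$, which is (b).

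\medskip
(c) Put $u_w=wE_\mu$. By Lemma \ref{lemma_size}(b), $|u_w|\lesssim\delta_B^{-1/2}$ on $B^*$. By Lemma \ref{lemma_size}(a),
\begin{equation*}
-i\partial_\xi u_w=\ip{w\lambda}\xi u_w+\sum_{\beta\in wR^+}k_\beta\ip\beta\xi\Big(\frac{u_w-u_{s_\beta w}}{1-e^\beta}-\frac{u_w}2\Big).
\end{equation*}
Take $\xi=\partial H/\partial x_l$. For $\beta\in R_0$, with $v=\ip\beta{H-H_0}$, we have
\begin{equation*}
\frac{\ip\beta\xi}{1-e^\beta}=\frac{n_l2^{-j_l}}{\sum_m n_m2^{-j_m}x_m}\cdot\frac v{1-e^{iv}}.
\end{equation*}
This function and each of its $x$-derivatives are bounded on $B^*$, uniformly in $B$. The same is clear for $\beta\notin R_0$. Writing $\lambda_w=\nabla_x\ip{w\lambda}H\in\R^r$, we obtain on $B^*$ a system
\begin{equation}\label{system}
(-i\nabla_x-\lambda_w)u_w=\sum_{w'\in W}a_{w,w'}(x)\,u_{w'}.
\end{equation}
Its coefficients do not depend on $\lambda$, and are bounded in $C^\infty(B^*)$ uniformly in $B$.

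Let $d(\zeta)=\min_w|\zeta-\lambda_w|$, and take Fourier transforms in $x$. We claim that for all $m\ge0$, $w\in W$ and $\chi\in C_c^\infty(B^*)$,
\begin{equation}\label{decay}
|\widehat{\chi u_w}(\zeta)|\le C_m\,\delta_B^{-1/2}\,\|\chi\|_{C^m}\,(1+d(\zeta))^{-m}.
\end{equation}
For $m=0$ this follows from the bound on $u_w$. By (\ref{system}), $(\zeta-\lambda_w)\widehat{\chi u_w}$ is the Fourier transform of $-i(\nabla\chi)u_w+\sum_{w'}\chi a_{w,w'}u_{w'}$. Since $|\zeta-\lambda_w|\ge d(\zeta)$, the case $m$ implies the case $m+1$.

Finally fix $\chi$, as a function of $x$, equal to $1$ on $B$, and apply Fourier inversion to $\chi\Phi_\lambda=\sum_w\chi u_w$. Partition $\R^r$ into sets $Z_w$ on which $d(\zeta)=|\zeta-\lambda_w|$, and replace $\zeta$ by $\lambda_w+\zeta$ in the integral over $Z_w$. The functions $e^{i\lambda_w\cdot x}$ and $e^{i\ip{w\lambda}H}$ differ by a constant factor of modulus one. So (\ref{decay}) with $m=r+1$ gives (c).
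\end{proof}

\section{Boundedness of the maximal function}
We prove the positive parts of the three theorems. It is enough to establish the maximal estimates when the function $a$ in (\ref{plancherel}) has compact support. Indeed, a general radial $f\in H^\alpha(X)$ is a sum of such functions $f_j$ with $\sum\|f_j\|_{H^\alpha}<\infty$. The estimates below then show that $\sum S^*f_j<\infty$ almost everywhere. Wherever this holds, $\sum S_tf_j$ converges uniformly for $t\in[0,1]$, and its sum is the required continuous representative.

\subsection{Spaces of noncompact type:}
Assume that $\alpha$ is such that (\ref{euclid}) holds. For $w\in W$ and $\kappa\in Q^+$, define $g_{w,\kappa}$ on $\fa$ by
\begin{equation*}
\widehat{g_{w,\kappa}}(\lambda)=a(\lambda)\,\frac{{\bf c}(w\lambda)}{{\bf c}(\lambda)}\,\Gamma_\kappa(w\lambda)\quad\text{for }\lambda\in\fa^+,
\end{equation*}
and $\widehat{g_{w,\kappa}}=0$ elsewhere. By (\ref{plancherel}),
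\begin{equation*}
\|g_{w,\kappa}\|_{H^\alpha(\R^r)}\lesssim\sup_{\lambda\in\fa}|\Gamma_\kappa(\lambda)|\ \|f\|_{H^\alpha(X)}.
\end{equation*}
Inserting (\ref{HC}) in (\ref{solution}), we get
\begin{equation*}
S^*f(H)\le\delta(H)^{-1/2}\sum_{w\in W}\sum_{\kappa\in Q^+}e^{-\ip\kappa H}\,\tilde S^*g_{w,\kappa}(w^{-1}H),\qquad H\in\fa^+.
\end{equation*}
Now (\ref{euclid}) and (\ref{gangolli}) give $\|S^*f\|_{L^1(\Omega)}\le C_\Omega\|f\|_{H^\alpha(X)}$ for every compact $\Omega\subset\fa^+$. The walls correspond to a null set in $X$, so convergence holds in $H^\alpha$. By subsection 2.1, this proves parts (ii) and (iii) of Theorem \ref{thm_noncompact}.\qed

\subsection{Spaces of compact type:}
Let $\alpha>r/(r+2)$, and let $B$ be one of the boxes of Lemma \ref{lemma_expansion}. For $H\in B$, part (c) of that lemma gives
\begin{equation*}
S^*f(H)\le\sum_{w\in W}\int_{\R^r}\sup_t\Big|\sum_{\lambda\in\widehat X}a(\lambda)\,b_{B,w}(\lambda,\zeta)\,e^{i(\ip{w\lambda}H+t|\lambda|^2)}\Big|\,d\zeta.
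\end{equation*}
We use Minkowski's inequality and apply (\ref{torus}), with $\Lambda=\frac14P$, on a bounded set containing all the boxes. The result is
\begin{equation*}
\|S^*f\|_{L^{q_0}(B,\,dH)}\lesssim\delta_B^{-1/2}\,\|f\|_{H^\alpha(X)}.
\end{equation*}
Let $2\le q\le q_0$ and $\theta=\frac12-\frac1q$. As $\frac12-\frac1{q_0}=\frac1{r+2}$, H\"older's inequality yields
\begin{equation}\label{box}
\|S^*f\|_{L^q(B,\,\delta\,dH)}\lesssim\delta_B^{-\theta}\,|B|^{\frac1{r+2}-\theta}\,\|f\|_{H^\alpha(X)}.
\end{equation}
For $q=2$ these bounds are summable over $B$, by Lemma \ref{lemma_expansion}(a). This proves Theorem \ref{thm_compact}(ii). Since $X$ has finite volume, (\ref{max}) also follows for $q<2$.

Now let $X$ be irreducible. By Lemma \ref{lemma_expansion}(b),
\begin{equation*}
\delta_B^{-\theta}\,|B|^{\frac1{r+2}-\theta}\lesssim|B|^{\frac1{r+2}-\frac{n\theta}r}.
\end{equation*}
So (\ref{box}) is summable whenever $n\theta<r/(r+2)$, a condition which implies $q<q_0$. This proves (\ref{max}) for these $q$.

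It remains to treat $n\theta\ge r/(r+2)$. Suppose that $a$ is supported in $|\lambda|\le N$, with $N\ge1$, and let $\varepsilon>0$. Choose $q_1>2$ such that $\theta_1=\frac12-\frac1{q_1}$ satisfies $n\theta_1<r/(r+2)<n\theta_1+\varepsilon$. The case just proved and the Sobolev embedding give, respectively,
\begin{equation*}
\|S^*f\|_{L^{q_1}(X)}\lesssim N^{n\theta_1+\varepsilon}\|f\|_{L^2(X)},\qquad\|S^*f\|_{L^\infty(X)}\lesssim N^{\frac n2+\varepsilon}\|f\|_{L^2(X)}.
\end{equation*}
By H\"older's inequality, $\|S^*f\|_{L^q(X)}\lesssim N^{n\theta+\varepsilon}\|f\|_{L^2(X)}$ for $q_1\le q\le\infty$. Dyadic summation gives (\ref{max}) for $\alpha>n\theta$. The positive part of Theorem \ref{thm_Lq} is proved.\qed

\begin{remark}
No derivatives are lost in passing from the torus to $X$. If (\ref{torus}) holds for $\Lambda=\frac14P$ at $\alpha=r/(r+2)$, with any exponent greater than $2$ in place of $q_0$, then the same proof gives Theorem \ref{thm_compact}(ii) at the endpoint.
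\end{remark}

\section{Sharpness of the exponents}
Let $\alpha_X$ be $r/(2r+2)$ for noncompact type and $r/(r+2)$ for compact type. Fix a unit vector $\omega\in\fa^+$ which is not orthogonal to any nonzero vector of the root lattice. We first construct large sets of frequencies, close to the direction $\omega$, whose phases can be aligned. The measure of a set $\Xi\subset\widehat X$ is denoted by $|\Xi|$.

\begin{lemma}\label{lemma_sets}
For a sequence of $N\to\infty$ there are sets $\Xi_N\subset\widehat X$ and finite sets $\mathcal T_N\subset(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] $\sup_{\lambda\in\Xi_N}|\lambda/N-\omega|\to0$ and $\max\mathcal T_N\to0$.
\item[(b)] $|\Xi_N|\ge N^{2\alpha_X-o(1)}$.
\item[(c)] For every $H$ with $|H+2\omega|\le1$ there is $t\in\mathcal T_N$ such that
\begin{equation*}
\Big|\int_{\Xi_N}e^{i(\ip\lambda H+t|\lambda|^2)}\,d\lambda\Big|\ge\frac12|\Xi_N|.
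\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (c) it suffices to find $t$ such that, modulo $2\pi$, the phase stays within $1$ of a constant on $\Xi_N$.

\medskip\noindent
{\bf Case 1}: {\em $X$ is of noncompact type.}

\medskip\noindent
We use a variant of Bourgain's example \cite{Bo}, with a drift of the kind used by Luc\`a--Rogers \cite{LR}. Take orthonormal coordinates $H=(H_1,H')$ in which $\omega=(1,0)$. Put
\begin{equation*}
\varepsilon=\frac1{\log N},\qquad D=N^{1-\frac1{2r+2}},\qquad J=(N/D)^{r-1}=D^2N^{-3/2},
\end{equation*}
and let $\vartheta=(2^{1/r},\dots,2^{(r-1)/r})$. Liouville's inequality gives $|m\cdot\vartheta+l|\gtrsim|m|^{1-r}$ for $m\in\Z^{r-1}\setminus\{0\}$ and $l\in\Z$. So the nonzero vectors of the lattice
\begin{equation*}
\big\{\big(J(m\cdot\vartheta+l),\,(D/N)m\big):m\in\Z^{r-1},\ l\in\Z\big\}
\end{equation*}
have length $\gtrsim1$. Its dual consists of the vectors $(a/J,(N/D)(b-a\vartheta))$ with $a\in\Z$ and $b\in\Z^{r-1}$. Let $|H+2\omega|\le1$. By (\ref{transference}) there is an integer $a$ with
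\begin{equation*}
\Big|a+\frac{H_1D^2}{4\pi N}\Big|\lesssim J,\qquad\operatorname{dist}\Big(a\vartheta+\frac{DH'}{2\pi},\,\Z^{r-1}\Big)\lesssim\frac DN.
\end{equation*}
For $t=2\pi a/D^2$, the first bound says that $|H_1+2tN|\lesssim N^{-1/2}$. As $-3\le H_1\le-1$, for large $N$ this time belongs to $\mathcal T_N:=2\pi D^{-2}\Z\cap(0,2/N)$.

Let $\Xi_N$ consist of the points $\lambda=(N+u,\ \frac D2\vartheta+Dm+v)$ with
\begin{equation*}
|u|\le\varepsilon N^{1/2},\qquad m\in\Z^{r-1},\quad|m|\le\varepsilon N/D,\qquad|v|\le\varepsilon.
\end{equation*}
Then (a) holds, so that $\Xi_N\subset\fa^+$ for large $N$. Also $|\Xi_N|\asymp\varepsilon^{2r-1}N^{1/2}J=\varepsilon^{2r-1}N^{r/(r+1)}$, which is (b). Up to a term independent of $\lambda$, the phase equals
\begin{multline*}
u(H_1+2tN)+tu^2+2\pi m\cdot\Big(a\vartheta+\frac{DH'}{2\pi}\Big)+2\pi a|m|^2\\
+v\cdot(H'+tD\vartheta+2tDm+tv).
\end{multline*}
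This is $O(\varepsilon)$ modulo $2\pi$, and (c) follows.

\medskip\noindent
{\bf Case 2}: {\em $X$ is of compact type.}

\medskip\noindent
Recall (\ref{integral}). Let $p$ be a large prime such that the inner product is nondegenerate on $P/pP$ and has a nonzero isotropic vector there. For $r\ge3$ every large prime will do. For $r=2$ we take one of the infinitely many primes modulo which minus the Gram determinant of $P$ is a nonzero square. Put
\begin{equation*}
M=c\,p^{1+2/r},
\end{equation*}
where $c\in(0,1)$ is a small constant to be chosen. We shall use the fact that a $d$-separated set has at most $(3s/d)^r$ points in a ball of radius $s\ge d$.

For a nonzero isotropic vector $v$ modulo $p$, let $P_v=\{\nu\in P:\ip\nu v\equiv0\bmod p\}$. We first choose $v$ so that
\begin{equation}\label{few}
\#\{\nu\in P_v:0<|\nu|\le M/p\}\le4(3c)^rp.
\end{equation}
If $r=2$, then $P_v=\Z v+pP$. All squared lengths in $P_v$ are divisible by $p$, so $P_v$ is $\sqrt p$-separated and (\ref{few}) holds for every $v$. Let $r\ge3$. There are $p^{r-1}+O(p^{r/2})\ge p^{r-1}/2$ choices of $v$. A vector $\nu\in P$ with $0<|\nu|\le M/p<p$ is not in $pP$. The quadratic form does not vanish identically on the hyperplane orthogonal to $\nu$ modulo $p$, so it has at most $2p^{r-2}$ zeros there. Thus $\nu\in P_v$ for a proportion at most $4/p$ of the vectors $v$. There are at most $(3c)^rp^2$ such $\nu$, and averaging over $v$ gives (\ref{few}).

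By Hensel's lemma we can represent $v$ by a vector of $P$ with $|v|^2\equiv0\bmod p^2$. Let
\begin{equation*}
\Gamma=\Z v+pP_v,
\end{equation*}
so that $p^{-1}\Gamma$ is a neighbour of $P$ in the sense of \cite{Kn}. Directly from the definition,
\begin{equation}\label{Gamma}
\ip\Gamma\Gamma\subset p^2\Z,\qquad[P:\Gamma]=p^r,\qquad\Gamma\cap pP=pP_v.
\end{equation}
In particular $\Gamma$ is $p$-separated. By Minkowski's second theorem all its successive minima are $\asymp p$, so every point of $\fa$ is within $O(p)$ of $\Gamma$.

We next find $\zeta\in\rho+P$ such that
\begin{equation}\label{zeta}
\ip\zeta\gamma\not\equiv0\bmod p^2\qquad\text{for all }\gamma\in\Gamma\text{ with }0<|\gamma|\le M.
\end{equation}
Choose $\zeta$ uniformly at random modulo $p^2P$. At most $(3c)^rp^2$ of these $\gamma$ lie outside $pP$, and each of them violates (\ref{zeta}) with probability $p^{-2}$. The others are $\gamma=p\nu$ with $\nu$ counted in (\ref{few}). Since $\nu\notin pP$, each of them violates (\ref{zeta}) with probability $p^{-1}$. The total probability of failure is at most $5(3c)^r$, and we fix $c$ to make this less than $1$.

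Let $L\asymp\log p$ be an integer with $L\equiv1\bmod4$, and put $N=L^2M$. By (\ref{Gamma}), adding an element of $\Gamma$ to $\zeta$ preserves (\ref{zeta}). So we may assume that $|\zeta-LM\omega|\lesssim p$. Define
\begin{equation*}
\Xi_N=\Big\{L(\zeta+\gamma):\gamma\in\Gamma,\ |\gamma|\le\frac M{\pi r}\Big\},\qquad\mathcal T_N=\Big\{\frac{2\pi a}{L^2p^2}:a=1,\dots,p^2\Big\}.
\end{equation*}
Property (a) is clear. As $4\rho\in P$, we have $\Xi_N\subset\rho+P$, and then (a) shows that $\Xi_N\subset\widehat X$ for large $p$. Moreover $|\Xi_N|\asymp(M/p)^r\asymp p^2\asymp M^{2r/(r+2)}$, which gives (b).

The dual of the lattice $\Gamma^*+\Z\,(2\zeta/p^2)$ is $\{\gamma\in\Gamma:\ip\zeta\gamma\equiv0\bmod p^2\}$. By (\ref{zeta}) and (\ref{transference}), for every $H\in\fa$ we can therefore write
\begin{equation*}
\frac{LH}{2\pi}=\gamma^*-\frac{2a\zeta}{p^2}+Y,\qquad\gamma^*\in\Gamma^*,\quad a\in\Z,\quad|Y|\le\frac r{2M}.
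\end{equation*}
Since $\zeta\in\Gamma^*$, we may take $1\le a\le p^2$. Let $t=2\pi a/(Lp)^2$ and $\lambda=L(\zeta+\gamma)\in\Xi_N$. Up to a term independent of $\gamma$, the phase equals
\begin{equation*}
\ip\gamma{LH}+\frac{2\pi a}{p^2}\big(2\ip\zeta\gamma+|\gamma|^2\big)\equiv2\pi\ip\gamma Y\pmod{2\pi}.
\end{equation*}
As $2\pi|\ip\gamma Y|\le1$, this proves (c).
\end{proof}

\begin{proof}[Proof of the negative parts of Theorems \ref{thm_noncompact}, \ref{thm_compact} and \ref{thm_Lq}]
There is a closed ball $\Omega$ in $\fa^+$ (noncompact type) or in $\{\delta>0\}$ (compact type), with centre $H_0$ and radius at most $1$, such that
\begin{equation}\label{asymptotics}
\Phi_\lambda(H)=\sum_{w\in W}\epsilon_w(\lambda)\,A_w(H)\,e^{i\ip{w\lambda}H}+o(1)\qquad(N\to\infty)
\end{equation}
uniformly for $H\in\Omega$ and $\lambda\in\Xi_N$. Here $|\epsilon_w|=1$, $\epsilon_1=1$, the $A_w$ are continuous, and $A_1$ has no zero in $\Omega$. Indeed, for noncompact type, (\ref{recursion}) and the choice of $\omega$ show that $\Gamma_\kappa(w\lambda)\to0$ for every $\kappa\ne0$. Then (\ref{HC}) and (\ref{gangolli}) give (\ref{asymptotics}) with $A_w=\delta^{-1/2}$. For compact type we use (\ref{Phi}) and Lemma \ref{lemma_size}(c). We take $\epsilon_w=1$, $A_w=w(e^{-\rho}F_\infty)$, and a ball on which $F_\infty\ne0$.

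Let $\alpha<\alpha_X$, and define
\begin{equation*}
f_N=\frac1{|\Xi_N|}\int_{\Xi_N}e^{-i\ip\lambda{H_0+2\omega}}\,\Phi_\lambda\,d\lambda,\qquad\mathcal M_N=\max_{t\in\mathcal T_N}|S_tf_N|.
\end{equation*}
By (\ref{plancherel}) and Lemma \ref{lemma_sets}(a),(b),
\begin{equation}\label{small}
\|f_N\|_{H^\alpha(X)}\asymp N^\alpha|\Xi_N|^{-1/2}\to0.
\end{equation}
By (\ref{asymptotics}), $\mathcal M_N\le C$ on $\Omega$ for large $N$.

We isolate the term $w=1$ by averaging at scale $1/N$. The vectors $w\omega$ are distinct, so there is $\phi\in C_c^\infty(\fa)$ such that $\int\phi(Y)e^{i\ip{w\omega}Y}dY$ equals $1$ for $w=1$ and $0$ otherwise. Let $\Omega'$ be the ball concentric with $\Omega$ and of half its radius. From (\ref{asymptotics}) and Lemma \ref{lemma_sets}(a),
\begin{equation*}
\int\phi(Y)\,\Phi_\lambda(H+Y/N)\,dY=A_1(H)\,e^{i\ip\lambda H}+o(1),
\end{equation*}
uniformly for $H\in\Omega'$ and $\lambda\in\Xi_N$. Apply Lemma \ref{lemma_sets}(c) at the point $H-H_0-2\omega$ and use (\ref{solution}). We obtain
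\begin{equation*}
\int|\phi(Y)|\,\mathcal M_N(H+Y/N)\,dY\ge\frac12|A_1(H)|-o(1),\qquad H\in\Omega'.
\end{equation*}
Integration over $\Omega'$ gives $\int_\Omega\mathcal M_N\,dH\gtrsim1$. Since $\mathcal M_N$ is bounded on $\Omega$, there is $c>0$ such that, for all large $N$,
\begin{equation}\label{large}
\big|\{H\in\Omega:\mathcal M_N(H)>c\}\big|\ge c.
\end{equation}

Arrange $\bigcup_N\mathcal T_N$ as a sequence $t_j\to0+$. By (\ref{small}) and (\ref{large}), $f_N\to0$ in $H^\alpha(X)$ while $\sup_j|S_{t_j}f_N|$ does not tend to $0$ in measure on $\Omega$. By Banach's principle, there is a radial $f\in H^\alpha(X)$ with $\sup_j|S_{t_j}f|=\infty$ on a subset of $\Omega$ of positive measure. As $\delta>0$ on $\Omega$, the corresponding subset of $X$ has positive measure. This proves Theorem \ref{thm_noncompact}(i) and Theorem \ref{thm_compact}(i).

For compact type, (\ref{small}) and (\ref{large}) also show that (\ref{max}) is false for every $q$ when $\alpha<r/(r+2)$. Finally, let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $g_N(x)=\psi(N\,d(o,x))$, where $o$ is the origin of $X$. For large $N$ this is a smooth radial function, and
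\begin{equation*}
\|S^*g_N\|_{L^q(X)}\ge\|g_N\|_{L^q(X)}\gtrsim N^{-n/q},\qquad\|g_N\|_{H^\alpha(X)}\lesssim N^{\alpha-n/2}\quad(\alpha\ge0).
\end{equation*}
Thus (\ref{max}) forces $\alpha\ge n(\frac12-\frac1q)$, and the proof of Theorem \ref{thm_Lq} is complete.
\end{proof}

\end{document}
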